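\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\Ol}{\mathcal O_\lambda}\newcommand{\cc}{\mathbf c}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cH}{\mathcal H}\newcommand{\cZ}{\mathcal Z}
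\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\breve{\mathcal M}}\newcommand{\ul}{\underline}
\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\Vt}{\mathrm{Vert}}\newcommand{\DL}{\mathrm{DL}}
\newcommand{\AJ}{\mathrm{AJ}}\newcommand{\Fr}{\mathrm{Frob}}\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\len}{length}

\begin{document}
\title[Friedberg--Jacquet periods and Selmer groups]{Unitary Friedberg--Jacquet periods and Selmer groups: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corato-Zanarella showed that a nonzero Friedberg--Jacquet period on a definite unitary group $U_{2r}$ forces the associated Bloch--Kato Selmer group to vanish at admissible primes. We give a shorter proof. It uses the same arithmetic level raising, but no $K$-theory, no Rapoport--Zink spaces and no description of the Hecke module of $(U_r\times U_r)\backslash U_{2r}$. The intersection numbers come from one relation between divisors on a Deligne--Lusztig variety. Their nonvanishing comes from the unramified theta correspondence and the Nullstellensatz.
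\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
Fix a CM extension $F/F^+$ and totally positive definite hermitian spaces $V_1,V_2$ of rank $r\ge1$. Put $V^\circ=V_1\oplus V_2$, $G=U(V^\circ)$, $H_i=U(V_i)$ and $H=H_1\times H_2$. Integration over $[H]$ defines the unitary Friedberg--Jacquet period $\cP_H$ on automorphic representations $\pi$ of $G$. A conjecture of Xiao and Zhang (see \cite{LXZ}) ties its nonvanishing to that of $L(\frac12,\mathrm{BC}(\pi))$. The Beilinson--Bloch--Kato conjecture then predicts the following statement, which is the main theorem of \cite{CZ}.

\begin{theorem}\label{main}
Assume $F^+\ne\Q$. Let $\pi$ be an automorphic representation of $G$ of weight $(0,\dots,0)$ whose base change $\Pi$ to $\GL_{2r}(\A_F)$ is cuspidal, and let $E$ be a strong coefficient field of $\Pi$. If $\cP_H|_\pi\neq0$, then $H^1_f(F,\rho_{\Pi,\lambda}(r))=0$ for every admissible prime $\lambda$ of $E$.
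\end{theorem}

\begin{remark}\label{introremark}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Admissibility is recalled in Definition \ref{adm}. It is \cite[Definition 7.2.1]{CZ} without the condition (L4-1), which we do not need. We also correct the normalization of one eigenvalue in (L4-2c) to the one that the proof in \cite{CZ} uses; see Remark \ref{normalization}.
\item The application to central $L$-values in \cite{CZ} follows from Theorem \ref{main} as it does there. Peng \cite{Peng} proves vanishing from the hypothesis $L(\frac12,\Pi)\ne0$, under his own notion of admissibility. His proof goes through the Rankin--Selberg case for $U_{2r}\times U_{2r+1}$ and an auxiliary automorphic representation.
\end{enumerate}
\end{remark}

\subsection{Strategy and simplifications}
The frame of the proof is that of \cite{BD,LTXZZ,CZ}. At a level-raising prime $\p$ one looks for a cycle on a nearby Shimura variety whose Abel--Jacobi class is as ramified at $\p$ as the period allows. Like \cite{CZ}, we quote the geometry of that variety and the arithmetic level raising from \cite{LTXZZ}.

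We use no result of \cite{CZ}, but three ideas are taken from it. One must vary the special cycle at $\p$. The ramification is then a lattice sum with weights
\[c(k)=\prod_{i=1}^k(1-p^{2i}),\]
which the $q$-binomial theorem expresses by Hecke operators of $\GL_r$. Finally, these sums recover the period because $p$ is a simple root of the Satake polynomial. We change the three steps that carry this out.

\begin{enumerate}[leftmargin=*]
\item \emph{Intersection numbers.} In \cite[\S3]{CZ} they are computed on Rapoport--Zink spaces, by combining results of Li--Zhang and Sankaran with the blow-up theorem of Li--Rapoport--Zhang. We restrict the special divisors to a Deligne--Lusztig variety and read off $c(k)$ from the divisor of one determinant.
\item \emph{Harmonic analysis.} In \cite[\S5]{CZ} this uses straightening relations, a ``half'' Hecke algebra and explicit identities, building on two companion papers. We observe that the lattice sums are Fourier coefficients of a theta lift. They therefore define a linear form on a finite algebra of symmetric polynomials. Two evident support conditions and the Nullstellensatz finish the proof.
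\item \emph{Ramification.} We replace derived cycles and the potential map \cite[\S2, \S4.3, Appendix A]{CZ} by a cup product of divisor classes and one localization sequence. Only a lower bound for the ramification is needed.
\end{enumerate}
Kudla's cycles and theta lifts were used for a related problem on $\mathrm{GSp}_4$ by Sweeting \cite{Sw}.

\subsection{Outline of this article}
Sections \ref{sDL} and \ref{sSh} compute the intersection numbers. Section \ref{sLoc} is local and independent of them. Section \ref{sRec} proves the reciprocity law, and Section \ref{sProof} proves Theorem \ref{main}. Appendix \ref{sApp} deals with a sign in the Chebotarev argument that is not discussed in \cite{CZ}. It can be skipped when $-1$ lies in the Galois image in the sense of Remark \ref{sign}.

\subsection{Conventions and notations}
\begin{itemize}[leftmargin=*]
\item $\A^\infty$ is the ring of finite ad\`eles of $F^+$, and $\cc$ is complex conjugation. The field $F_{\rm rflx}$ is the reflexive closure of $F$ \cite[\S3.3]{LTXZZ}. It lies in the Galois closure $\tilde F$ of $F$ over $\Q$.
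\item $\Ol$ is the ring of integers of $E_\lambda$, with valuation $\ord$ and residue characteristic $\ell$. We embed $E_\lambda$ in $\CC$ over $E$. The cyclotomic character is $\epsilon$. For $x$ in an $\Ol$-module, $\exp_\lambda(x)=\min\{j:\lambda^jx=0\}$.
\item $(R,\rho)$ is a stable lattice in $\rho_{\Pi,\lambda}(r)$, and $R_m=R/\lambda^m$. For admissible $\lambda$ we have $R^\cc\simeq R^\vee(1)$. The representation $R_\Q$ is pure of weight $-1$ at every finite place prime to $\ell$, by \cite[Proposition 3.2.4]{LTXZZ}.
\item $\Sigma$ is a finite set of finite places of $F^+$. It contains those where $\Pi$ ramifies and those whose residue characteristic ramifies in $F$. The character of the spherical Hecke algebra away from $\Sigma$ attached to $\Pi$ is $\phi_\Pi$.
\item A \emph{level} is a compact open subgroup $K=\prod K_v\subset G(\A^\infty)$ of the following kind. For $v\notin\Sigma$, $K_v$ is the stabilizer of a self-dual lattice $\Lambda_v$. For $v\in\Sigma$, $K_v$ is neat and transferable, as is every small enough subgroup \cite[Lemma D.2.2]{LTXZZ}. By neatness, rational points act freely in all the double cosets below.
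\end{itemize}

\section{Intersection numbers on Deligne--Lusztig varieties}\label{sDL}
Let $U$ be a nondegenerate hermitian space over $\F_{p^2}$ of dimension $2d\geq2$. Over an $\overline\F_p$-scheme, extend the form linearly in the first variable and $p$-linearly in the second. For a subbundle $\cF$ put $\cF^\dashv=\{v:(v,\cF)=0\}$. Then $U/\cF^\dashv$ is dual to the Frobenius pullback of $\cF$, and $\cF^{\dashv\dashv}$ is the $p^2$-Frobenius translate of $\cF$.

Let $\DL(U)$ classify subbundles $\cF\subset\cG$ of ranks $d-1$ and $d$ such that $\cF\subset\cG^\dashv$ and $\cG\subset\cF^\dashv$. It is smooth, projective and irreducible of dimension $d$ \cite[\S A.2]{LTXZZ}. For an isotropic vector $x\ne0$ of $U$, the locus $D_x=\{x\in\cF\}$ is a divisor isomorphic to $\DL(x^\perp/x)$; it is empty if $d=1$. Write $[x]$ for its class, and put $[0]=c_1(\cG^\dashv/\cF)$. For isotropic vectors $x_1,\dots,x_d\in U$ set
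\[I_U(x_1,\dots,x_d)=(p+1)\deg([x_1]\cdots[x_d])+\#\{\text{Lagrangians }W\subset U\text{ containing all }x_i\}.\]

\begin{proposition}\label{DL}
If the $x_i$ span a totally isotropic subspace of dimension $d-k$, then $I_U(x_1,\dots,x_d)=c(k)$.
\end{proposition}
The analogue for spaces of odd dimension is in \cite[\S6.4]{LZ}, and \cite[\S3.4]{CZ} deduces an equivalent formula from it.
\begin{proof}
\emph{Step 1: restriction.} Let $d\geq2$ and $x\neq0$. For a local section $h$ of $\cG$, the function $(h,x)$ vanishes on $D_x$. So $(x,h)=(h,x)^p$ vanishes on the first infinitesimal neighbourhood of $D_x$. On that neighbourhood $x$ is therefore a section of $\cG^\dashv/\cF$ with zero scheme $D_x$. Hence $D_x$ has normal bundle $\cG^\dashv/\cF$.

It follows that $[y]|_{D_x}=[y\bmod x]$ for all isotropic $y\in x^\perp$. We have just shown this for nonzero multiples of $x$, and for other $y$ it holds by definition. Thus
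\[I_U(x,x_2,\dots,x_d)=I_{x^\perp/x}(\bar x_2,\dots,\bar x_d)\]
if all $x_i\perp x$. If some $x_i\not\perp x$, then $D_x\cap D_{x_i}=\emptyset$ and the left side is $0$.

For $d=1$ we have $\DL(U)=\PP^1$ and $\cG^\dashv=\mathscr O(-p)$. So $I_U(x)=1$ for $x\ne0$, and $I_U(0)=1-p^2$. The number in the proposition is therefore a constant $\gamma_k$ depending only on $k$, with $\gamma_0=1$ and $\gamma_1=1-p^2$. We now take $d\ge2$ and compute $\gamma_d$.

\emph{Step 2: absorbing the Lagrangians.} The zero scheme of $\cG/\cF\to\cF^\dashv/\cG^\dashv\simeq(\cG/\cF)^{-p}$ is $\{\cG=\cG^\dashv\}$. On it $\cG$ is fixed by Frobenius. So it is the disjoint union of the divisors $\PP_W=\{\cG=W\}\simeq\PP^{d-1}$, with $W$ Lagrangian, and each has normal bundle $\mathscr O(-p-1)$. The class $[x]|_{\PP_W}$ is a hyperplane if $x\in W$ and is zero otherwise. Hence
\[\langle x\rangle=[x]+\frac1{p+1}\sum_{W\ni x}[\PP_W]\]
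restricts to zero on every $\PP_W$. Expanding $[x_1]\cdots[x_d]$ in terms of these classes gives
\[I_U(x_1,\dots,x_d)=(p+1)\deg(\langle x_1\rangle\cdots\langle x_d\rangle).\]
Also $\langle0\rangle=c_1(\cG^\dashv/\cF)-c_1(\cG/\cF)=(p-1)c_1(\cG)$.

\emph{Step 3: a relation.} Fix a Lagrangian $W$. The determinant of $\cG\to U/W$ vanishes where $\cG\cap W\neq0$. We claim that a point with $\cG\cap W\ne0$ and $\cG\neq\cG^\dashv$ lies on $D_x$ for some $x\in W$.

Taking orthogonal complements gives $\dim(\cG^\dashv\cap W)=\dim(\cG\cap W)$ and $\dim(\cF^\dashv\cap W)=\dim(\cF\cap W)+1$. The spaces $\cG\cap W$ and $\cG^\dashv\cap W$ lie in $\cF^\dashv\cap W$ and meet in $\cF\cap W$. So both equal $\cF\cap W$. Since $\cF^{\dashv\dashv}\subset\cG^\dashv$, this nonzero space is stable under Frobenius. It contains a rational vector, which proves the claim.

The stabilizer of $W$ permutes the lines of $W$ transitively. So all $D_x$ with $x\in W$ have the same positive multiplicity in the divisor of the determinant. For some $a\in\Q$, the class $\sum_{x\in\PP(W)}\langle x\rangle-a\langle0\rangle$ is thus a rational combination of the $[\PP_{W'}]$. It restricts to zero on each $\PP_{W'}$, so it is zero.

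Intersect this relation with $\langle y_1\rangle\cdots\langle y_{d-1}\rangle$, where the $y_i$ are a basis of a totally isotropic space meeting $W$ trivially. Exactly one line of $W$ is orthogonal to all $y_i$, so $1=a\gamma_1$. Intersecting instead with $\langle0\rangle^{d-1}$ gives $\frac{p^{2d}-1}{p^2-1}\gamma_{d-1}=a\gamma_d$. Therefore $\gamma_d=(1-p^{2d})\gamma_{d-1}$.
\end{proof}

\section{Unitary Shimura varieties and special cycles}\label{sSh}
\subsection{Set-up}
Fix a level $K$. Let $\p$ be a \emph{very special inert} prime of $F^+$: it is inert in $F$, it lies below a degree one prime of $F^+_{\rm rflx}$, and its residue characteristic $p$ is odd and unramified in $F$. We assume that no place of $\Sigma$ divides $p$. The letter $\q$ denotes the other places of $F^+$ above $p$.

Let $\Vt^\circ$ and $\Vt^\bullet$ be the sets of lattices $\Lambda\subset V^\circ_\p$ with $\Lambda^\vee=\Lambda$ and $\Lambda^\vee=p\Lambda$ respectively. For $?\in\{\circ,\bullet\}$ put
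\[\Sh^?=G(F^+)\backslash\bigl(G(\A^{\infty,\p})/K^\p\times\Vt^?\bigr).\]
Let $V$ be the hermitian space that differs from $V^\circ$ exactly at $\p$ and at one archimedean place $\tau_\infty$, where it has signature $(2r-1,1)$. Let $X/F$ be its Shimura variety of level $K_V=K^\p K'_\p$, where $K'_\p$ is the stabilizer of an almost self-dual lattice.

We recall the following from \cite[\S\S5.2--5.4, Lemma 5.6.2]{LTXZZ}. Our $\mathcal M$ is their moduli scheme divided by the finite group that permutes the auxiliary CM points.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item $X_{F_\p}$ has a projective strictly semistable model $\mathcal M$ over $\Z_{p^2}$. Its base change $\bM$ to $\Z_p^{\rm ur}$ classifies polarized abelian schemes $A$ with $\mathcal O_F$-action of type $2r\Phi-\tau_\infty+\tau_\infty^\cc$. They carry a $K^p$-level structure on $\mathrm{Hom}(A_0,A)$ in \'etale homology, where $A_0$ is a fixed abelian scheme of CM type $\Phi\ni\tau_\infty$. Write $\mathbb D(A)$ for the $\tau_\infty^\cc$-part of $H_1^{\rm dR}(A)$. The Hodge filtration is a hyperplane $\omega\subset\mathbb D(A)$, and we put $\cN=\mathbb D(A)/\omega$. We trivialize the line $\mathbb D(A_0)$.
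\item The special fibre of $\bM$ is a union $M=M^\circ\cup M^\bullet$ of two smooth divisors. Their intersection $M^\dagger$ has no cohomology in odd degree, and Frobenius acts trivially on $H^{2r-2}(M^\dagger,\Ol(r-1))$.
\item To $[g,\Lambda]\in\Sh^?$ is attached an abelian variety $A_{g,\Lambda}$ over $\overline\F_p$ of type $2r\Phi$. One has $\mathrm{Hom}_{\mathcal O_F}(A_0,A_{g,\Lambda})_\Q=V^\circ$, with level structure $g^pK^p$ and with lattices $\Lambda$ and $g_\q\Lambda_\q$ above $p$. Moreover $\mathbb D(A_{g,\Lambda})=\Lambda\otimes\overline\F_p$. There is a variety $B_{g,\Lambda}\to M^?$ carrying an isogeny $A\to A_{g,\Lambda}$, with kernel in $A[\p]$, that respects hermitian forms and level structures.
\item For $?=\circ$, $B_{g,\Lambda}$ is the space of hyperplanes in $\Lambda\otimes\overline\F_p$, and $M^\circ$ is the disjoint union of these spaces. The isogeny is bijective on $\mathbb D$ and sends $\omega$ to the universal hyperplane. For $?=\bullet$, $B_{g,\Lambda}=\DL(\Lambda/p\Lambda)$ for the form $p(\,,)$. The isogeny sends $\omega\subset\mathbb D(A)$ onto $\cF\subset\cG^\dashv$. So $\cN$ restricts to $\mathscr O(1)$ and to $\cG^\dashv/\cF$ respectively.
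\end{enumerate}
Let $\zeta$ be a class in $H^{2r}(-,\Ol(r))$ of $M^\circ\sqcup M^\bullet$ or of $\bM$. Define a function on $\Sh^\bullet$ by
\[\nabla\zeta(g,\Lambda)=(p+1)\int_{B_{g,\Lambda}}\zeta+\sum_{\Lambda^\circ\in\Vt^\circ,\ \Lambda^\circ\subset\Lambda}\ \int_{B_{g,\Lambda^\circ}}\zeta\cup c_1(\mathscr O(1))^{r-1}.\]

\subsection{Special cycles}
Let $\ul v=(v_1,\dots,v_n)$, with $n\le r$, be a tuple in $V^\circ\otimes\A^{\infty,p}$. Assume that its Gram matrix has entries in $F$ and is totally positive definite and $p$-integral. Following \cite{KR}, let $\cZ(\ul v)\to\bM$ classify tuples in $\mathrm{Hom}_{\mathcal O_F}(A_0,A)\otimes\Z_{(p)}$ that the level structure sends to $K^p\ul v$. This morphism is finite and unramified, and it descends to $\Z_{p^2}$.

By complex uniformization, its generic fibre is Kudla's cycle $Z(\ul v)$ on $X$, which has codimension $n$ and is defined over $F$ \cite{Ku,KR}. Explicitly, let $\ul y\in V^n$ have the same Gram matrix as $\ul v$. Then $Z(\ul v)$ is the sum of the pushforwards of the Shimura varieties
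\begin{equation}\label{kudla}
\Sh\bigl(U(\ul y^\perp),\,U(\ul y^\perp)\cap gK_Vg^{-1}\bigr).
\end{equation}
The sum is over the double cosets of those $g\in U(V)(\A^\infty)$ for which $g^{-1}\ul y$ is integral at $p$ and lies in $K^p\ul v$ away from $p$.

Let $\Omega(\ul v;g,\Lambda)$ be the finite set of $\ul x\in(V^\circ)^n$ that lie in $g^pK^p\ul v$, in $\Lambda^n$ and in each $(g_\q\Lambda_\q)^n$.

\begin{lemma}\label{divisor}
Let $n=1$.
\begin{enumerate}[leftmargin=*]
\item \'Etale locally, $\cZ(v)$ is a Cartier divisor in $\bM$. Along its special fibre the normal bundle is $\cN$.
\item The pullback of $\cZ(v)$ to $B_{g,\Lambda}$ is the disjoint union, over $x\in\Omega(v;g,\Lambda)$, of the closed subschemes where $x\bmod p\Lambda$ lies in the image of $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Grothendieck--Messing theory, a homomorphism $A_0\to A$ lifts along a square-zero thickening exactly when it respects the Hodge filtrations. Given the signatures, the only condition is that $\mathbb D(A_0)\to\cN$ vanish. So $\cN^{-1}$ surjects onto the conormal sheaf of $\cZ(v)$, and the local ideal of $\cZ(v)$ is principal. It is nonzero, because $\bM$ is flat and $Z(v)$ has codimension one. As $\bM$ is regular, (1) follows.

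(2) Homomorphisms between constant abelian varieties are locally constant. So the pullback is the disjoint union over $x$ of the closed subschemes where $x\colon A_0\to A_{g,\Lambda}$ factors through $A$. Each is contained in the subscheme of the statement, by functoriality of the Hodge filtration. That subscheme is reduced, since it is empty, a smooth divisor, or all of $B_{g,\Lambda}$. It therefore suffices to compare $\overline\F_p$-points.

Let $D_0,D_1$ be the $\tau_\infty$- and $\tau_\infty^\cc$-parts of the covariant Dieudonn\'e module. We have $D_1=\mathsf VD_0$ for $A_0$ and for $A_{g,\Lambda}$. Hence $x$ factors through $A$ if and only if $xD_1(A_0)\subset\mathsf VD_0(A)$. The lattice $\mathsf VD_0(A)$ contains $pD_1(A_{g,\Lambda})$, and the quotient is the image of $\omega$.
\end{proof}

Now let $n=r$. By Lemma \ref{divisor}(1), each $i_j\colon\cZ(v_j)\to\bM$ has a fundamental class in $H^2(\cZ(v_j),i_j^!\Ol(1))$. (The local classes glue, because $i_j^!\Ol$ lies in degrees $\geq2$.) Their cup product is a class with support in the fibre product of the $\cZ(v_j)$, in which $\cZ(\ul v)$ is open and closed. Restrict it to $\cZ(\ul v)$ and forget the support. This gives a Frobenius-invariant class
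\[\zeta(\ul v)\in H^{2r}(\bM,\Ol(r)).\]
On the generic fibre the divisors meet transversally along $Z(\ul v)$, so $\zeta(\ul v)$ restricts to the class of $Z(\ul v)$.

For a lattice $L\subset\Lambda$ of rank $r$, put $k(L,\Lambda)=\len((L\cap p\Lambda)/pL)$. Write $L_{\ul x}$ for the lattice spanned by $\ul x$ at $\p$.

\begin{proposition}\label{nabla}
$\displaystyle\nabla\zeta(\ul v)(g,\Lambda)=\sum_{\ul x\in\Omega(\ul v;g,\Lambda)}c\bigl(k(L_{\ul x},\Lambda)\bigr)$.
\end{proposition}
\begin{proof}
The construction of $\zeta(\ul v)$ commutes with pullback. The fundamental class of a divisor pulls back to the class of the intersection where that is a divisor. It pulls back to $c_1$ of the normal bundle on a variety that maps into the divisor.

So by Lemma \ref{divisor} and (G4), $\zeta(\ul v)$ restricts on $B_{g,\Lambda}$ to $\sum_{\ul x}[\bar x_1]\cdots[\bar x_r]$. The $\bar x_i\in\Lambda/p\Lambda$ span a totally isotropic space, because the Gram matrix is integral. Its dimension is $r-k(L_{\ul x},\Lambda)$. On $B_{g,\Lambda^\circ}$, each $\ul x$ contained in $\Lambda^\circ$ contributes $c_1(\mathscr O(1))^r$. The lattices $\Lambda^\circ\subset\Lambda$ correspond to the Lagrangians of $\Lambda/p\Lambda$. Now apply Proposition \ref{DL}.
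\end{proof}

\section{Computation on spherical functions}\label{sLoc}
In this section all spaces and groups are local at $\p$, and $V_1,V_2$ contain self-dual lattices. When a unimodular group $\Gamma$ acts on a set $\mathcal S$ with compact open stabilizers, we write $\int_{\Gamma\backslash\mathcal S}\varphi=\sum_{y\in\Gamma\backslash\mathcal S}\varphi(y)/\vol(\Gamma_y)$.

Let $\Phi^\circ$ be an $H$-invariant function on $\Vt^\circ$ with $\Phi^\circ(\Lambda)/\vol(H_\Lambda)\in\Ol$ for all $\Lambda$. Assume that it generates an irreducible unramified representation of $G$, with Satake polynomial
\[P_\Pi(Y)=\prod_{i=1}^r(Y-\alpha_i)(Y-\alpha_i^{-1})\in\Ol[Y].\]
For $\Lambda\in\Vt^\bullet$ put $\Phi^\bullet(\Lambda)=\sum_{\Lambda^\circ\subset\Lambda}\Phi^\circ(\Lambda^\circ)$. This function lies in the same representation, so it is a Hecke eigenfunction with the same parameters.

Let $\cL$ be the set of lattices in $V_2$. The $H_2$-orbit of $L\in\cL$ is determined by its \emph{type} $e=(e_1\ge\dots\ge e_r)$, the valuations of the norms of an orthogonal basis. Let $\delta_e$ be the indicator function of type $e$. Put
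\begin{gather*}
\theta^?(L)=\int_{H_1\backslash\{\Lambda\in\Vt^?:\,L\subset\Lambda\}}\Phi^?(\Lambda),\qquad a_0=\int_{H_2\backslash\cL}\delta_0\,\theta^\circ,\\
b_e=\int_{H\backslash\{(L,\Lambda)\in\cL\times\Vt^\bullet:\,L\subset\Lambda\}}\delta_e(L)\,c(k(L,\Lambda))\,\Phi^\bullet(\Lambda).
\end{gather*}
These sums are finite. Indeed, for a basis $\ul y$ of $L$, the orbit $G\ul y\simeq H_1\backslash G$ is closed in $(V^\circ)^r$ by Witt's theorem.

\begin{theorem}\label{local}
Suppose that $p(p+1)P_\Pi(-1)\in\Ol^\times$, and that $p$ is not a multiple root of $P_\Pi$ modulo $\lambda$. Then $a_0$ lies in the ideal generated by the $b_e$ with $e_r\ge0$.
\end{theorem}

\subsection{Hecke operators on hermitian lattices}
Put $\cR=\Ol[z_1^{\pm1},\dots,z_r^{\pm1}]^{S_r}$, $t=-1/p$ and $x_i=p^{1-2r}z_i^2$. The Hall--Littlewood polynomials
\begin{equation}\label{HL}
P_e=\sum_{w\in S_r/\mathrm{Stab}(e)}w\Bigl(z^e\prod_{e_i>e_j}\frac{z_i-tz_j}{z_i-z_j}\Bigr)
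\end{equation}
with $e_r\geq n$ form a basis of $\cR_n=(z_1\cdots z_r)^n\Ol[z]^{S_r}$ \cite[III.2]{Mac}. Let $g\mapsto\phi_g$ be the linear map from $\cR$ to functions on $\cL$ that sends $t^{\sum(i-1)e_i}P_e$ to $\delta_e$.

For a function $\theta$ on $\cL$, let $T_k\theta(L)$ be the sum of $\theta(L')$ over $pL\subset L'\subset L$ with $\len(L/L')=k$. Let $\Ol[x]^{S_r}$ act on such functions by $p^{k(2r-k)}\mathsf s_k(x)\mapsto T_k$, where $\mathsf s_k$ is the elementary symmetric polynomial. Note that $p^{k(2r-k)}\mathsf s_k(x)=p^{-k(k-1)}\mathsf s_k(z^2)$.

Hironaka's theorem \cite{Hi}, in the form \cite[Theorem 1.1(2)]{SVP}, says that $g\mapsto\phi_g$ turns multiplication by this polynomial into the transpose of $T_k$. So for $H_2$-invariant $\theta$,
\begin{equation}\label{hironaka}
\int_{H_2\backslash\cL}\phi_{hg}\,\theta=\int_{H_2\backslash\cL}\phi_g\cdot h\theta\qquad(g\in\cR,\ h\in\Ol[x]^{S_r}).
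\end{equation}

The polynomial $D(Y)=p^{r^2}\prod_i(x_i-Y)$ acts as $\sum_jp^{j^2}(-Y)^jT_{r-j}$. For a lattice $\Lambda\subset V^\circ$, let $1_\Lambda$ be the indicator function of $\{L\subset\Lambda\}$. Then $D(Y)1_\Lambda(L)=0$ unless $pL\subset\Lambda$. In that case the $q$-binomial theorem gives, with $k=k(pL,\Lambda)$,
\begin{equation}\label{binomial}
D(Y)1_\Lambda(L)=\sum_j\genfrac[]{0pt}{}kj_{p^2}p^{j^2}(-Y)^j=\prod_{i=1}^k(1-p^{2i-1}Y).
\end{equation}
For $Y=p$ this is $c(k)$. For $Y=-1$ it is the number of Lagrangians in a hermitian space of dimension $2k$.

Let $\Lambda$ be self-dual, $pL\subset\Lambda$ and $e_r(L)\ge-1$. The image of $L$ in $p^{-1}\Lambda/\Lambda$ is then totally isotropic of dimension $r-k$. So the value at $Y=-1$ counts the members of $\Vt^\bullet$ that contain $\Lambda+L$. We obtain
\begin{equation}\label{two}
\theta^\bullet(L)=D(-1)\theta^\circ(L)\quad\text{if }e_r(L)\ge-1,\qquad
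b_e=\int_{H_2\backslash\cL}\delta_{e-(2,\dots,2)}\cdot D(p)\theta^\bullet .
\end{equation}

\subsection{Theta coefficients}
Let $J\subset\Ol[x^{\pm1}]^{S_r}$ be the ideal generated by the coefficients of $\prod_i(Y-x_i)(Y-x_i^{-1})-P_\Pi(Y)$. Put $J^+=J\cap\Ol[x]^{S_r}$. The next lemma is a form of the recursions, going back to Andrianov, for the Fourier coefficients of an eigenform. What matters here is that they hold one step beyond the support.

\begin{lemma}\label{theta}
Let $h\in J^+$. Then $h\theta^\circ(L)=0$ if $e_r(L)\ge-1$, and $h\theta^\bullet(L)=0$ if $e_r(L)\geq-2$.
\end{lemma}
\begin{proof}
The second claim is the first one for the form $p(\,,)$. Let $G'=U(r,r)$. Write $m(a)$ and $n(b)$ for the elements of its Siegel Levi subgroup and of the unipotent radical $N$. Let $\omega_\psi$ be the Weil representation of $G'\times G$, for an unramified additive character $\psi$ and trivial splitting characters. Fix a basis $\ul y$ of $L$, with Gram matrix $T$, and fix $\Lambda_0\in\Vt^\circ$. Let $\varphi$ be the indicator function of $\Lambda_0^r$, and put
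\[W(g')=\int_{H_1\backslash G}(\omega_\psi(g')\varphi)(g^{-1}\ul y)\,\Phi^\circ(g\Lambda_0)\,dg.\]
Then $W(n(b)m(a))=\psi(\mathrm{tr}\,bT)\,|\det a|^r\,\theta^\circ(L_{\ul ya})$, where $|p|=p^{-2}$.

Identify the spherical Hecke algebras of $G'$ and $G$ by their Satake isomorphisms. They act in the same way on $\varphi$ \cite[Theorem 1.1]{Liu}. So $W$ is a spherical eigenfunction with parameters $\alpha_i$. Let $\pi'$ be the representation that it generates. By transitivity of the Satake transform, $J$ kills the image $\overline W$ of $W$ in the normalized Jacquet module $\pi'_N$.

Write the operator $h$ as $\sum_jc_j\,a_j\GL_r(\Z_{p^2})$, with integral matrices $a_j$. Put
\[W'=\sum_jc_j|\det a_j|^{-r}m(a_j)W.\]
Its image in $\pi'_N$ is $h\overline W=0$. To check the normalization, note that the modulus character is $|\det a|^r$. So $T_k$ contributes $p^{rk}$ times its Satake transform $p^{k(r-k)}\mathsf s_k(x)$, as required.

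Because the $a_j$ are integral, $W'$ is fixed by the integral points of the opposite Siegel parabolic. By the Iwahori factorization, its average $W''$ over $\{n(b):b\equiv0\bmod p\}$ is fixed by an Iwahori subgroup. Such vectors inject into the Jacquet module \cite[Theorem 7.9]{BK}, so $W''=0$. If $pT$ is integral, then $W''(1)=h\theta^\circ(L)$.
\end{proof}

\begin{proposition}\label{functional}
There is a linear map $u\colon\cR/J\cR\to\Ol$ such that:
\begin{enumerate}[leftmargin=*]
\item $u(1)=a_0$;
\item $u(P_e)=0$ if $e_r=-1$, and $u(D(-1)P_e)=0$ if $e_r=-2$;
\item the $b_e$ with $e_r\ge0$ generate the ideal $u(D(p)\cR)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The element $x_1\cdots x_r$ is a root of $\prod(Y-x_1^{\pm1}\cdots x_r^{\pm1})$, where the product is over all choices of signs. Modulo $J$, this polynomial has coefficients in $\Ol$ and constant term $1$. So $x_1\cdots x_r$ is invertible modulo $J^+$. Hence $\cR_n/J^+\cR_n\to\cR/J\cR$ is bijective for every $n$.

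By \eqref{hironaka} and Lemma \ref{theta}, the map $g\mapsto\int\phi_g\theta^\circ$ on $\cR_{-1}$ defines a linear form $u$ on $\cR/J\cR$. It is $\Ol$-valued by the assumption on $\Phi^\circ$, and it satisfies (1). In the same way, $g\mapsto\int\phi_g\theta^\bullet$ on $\cR_{-2}$ defines a form $u^\bullet$. By \eqref{two} we have $u^\bullet(g)=u(D(-1)g)$ for $g\in\cR_{-1}$, and hence for all $g$.

A lattice with $e_r=-1$ lies in no member of $\Vt^\circ$, and one with $e_r=-2$ lies in no member of $\Vt^\bullet$. This gives (2). By \eqref{two}, the $b_e$ generate $u^\bullet(D(p)\cR_{-2})=u(D(-1)D(p)\cR)$. Finally $D(-1)$ is a unit modulo $J$, since it divides $P_\Pi(-1)$. This gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{local}}
We may assume $u\neq0$. Divide $u$ by a generator of its image and reduce modulo $\lambda$, to get a form $\bar u\ne0$. It suffices to show that $\bar u(D(p)\cR)\neq0$. Suppose not. Then $\bar u$ kills the ideal $\mathfrak a=(\lambda,J,D(p))$ of $\cR$.

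Let $\cR'=\Ol[z^{\pm1}]^{S_{r-1}}$. Consider the $\cR$-linear map
\[\Sym\colon\cR'\to\cR,\qquad g\mapsto\sum_{w\in S_r/S_{r-1}}w\Bigl(g\prod_{j<r}\frac{z_j-tz_r}{z_j-z_r}\Bigr).\]
By \eqref{HL}, it sends $P_{e'}(z_1,\dots,z_{r-1})z_r^n$ to $P_{(e',n)}$ when all entries of $e'$ exceed $n$. So by Proposition \ref{functional}(2), $\bar u\circ\Sym$ kills
\begin{equation}\label{killed}
\mathfrak a\cR',\qquad gz_r^{-1},\qquad D(-1)\,gz_r^{-2}\qquad\text{for all }g\in\Ol[z_1,\dots,z_{r-1}]^{S_{r-1}}.
\end{equation}

Put $\beta=\prod_{j<r}(x_j-p)$. In the finite ring $\cR'/\mathfrak a\cR'$ we have $x_r\beta=p\beta$. So on multiples of $\beta$, the elements $z_r^2$ and $x_r+1$ act as nonzero scalars. The elements $z_1\cdots z_{r-1}$ and $\prod_{j<r}(x_j+1)$ are units of this finite ring, so their inverses are powers of themselves. It follows that $\beta\cR'$ lies in the span of \eqref{killed}. Thus $\bar u$ kills the ideal $\mathfrak a+\Sym(\beta)\cR$.

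We show that this is the unit ideal, which contradicts $\bar u\neq0$. Let $z\in(\overline\F_\ell^\times)^r$ be a zero of $\mathfrak a$, ordered so that $x_r=p$. The $x_i^{\pm1}$ are the roots of $P_\Pi$, and $p$ is a simple root. So $x_j\neq p^{\pm1}$ for $j<r$, and in particular $z_j\neq z_r,tz_r$. Hence the term $w=1$ of $\Sym(\beta)$ is regular and nonzero at $z$.

The sum of the other terms is $x_r-p$ times a rational function with at most simple poles along the hyperplanes $z_i=z_j$. That function is symmetric in $z_1,\dots,z_{r-1}$, so it has poles only along $z_j=z_r$. The sum therefore vanishes at $z$. So $\Sym(\beta)(z)\neq0$, and the Nullstellensatz applies.\qed

\section{First explicit reciprocity law}\label{sRec}
\subsection{Set-up}
Assume $F^+\neq\Q$, and let $\lambda$ be admissible. By an \emph{eigenform} of level $K$ we mean a nonzero function $f\colon G(F^+)\backslash G(\A^\infty)/K\to\Ol$ such that the linear form $f'\mapsto\sum f'f$ is $\phi_\Pi$-equivariant. Put $K_H=K\cap H(\A^\infty)$ and
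\[\cP(f,K)=\sum_{h\in H(F^+)\backslash H(\A^\infty)/K_H}f(h).\]

Let $\p$ be as in Section \ref{sSh}, and let $P_\Pi$ be the Satake polynomial of $\Pi_\p$. Call $\p$ \emph{level-raising modulo $\lambda^m$} if
\[P_\Pi(p)\equiv0\bmod\lambda^m\qquad\text{and}\qquad p(p^2-1)P_\Pi'(p)P_\Pi(-1)\in\Ol^\times.\]
Let $\n\subset\m$ be the kernels of $\phi_\Pi$ modulo $\lambda^m$ and modulo $\lambda$, in the Hecke algebra over $\Ol$ away from $\Sigma$ and $p$. Put
\[f^\bullet(g,\Lambda)=\sum_{\Lambda^\circ\subset\Lambda}f(g,\Lambda^\circ),\qquad\nabla_f\zeta=\sum_{\Sh^\bullet}f^\bullet\cdot\nabla\zeta.\]
The form $\nabla_f$ is $\phi_\Pi$-equivariant. It is the map $\nabla^0$ of \cite[\S5.9]{LTXZZ}, paired with $f$.

\subsection{Arithmetic level raising}
\begin{theorem}[\cite{LTXZZ}]\label{ALR}
Let $f$ be an eigenform of level $K$. The following hold for all but finitely many primes $\p$ that are level-raising modulo $\lambda^m$.
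\begin{enumerate}[leftmargin=*]
\item $H^i(X_{\overline F},\Ol)_\m=0$ for $i\ne2r-1$. The module $\cH=H^{2r-1}(X_{\overline F},\Ol(r))_\m$ is free, and $\cH/\n$ is a direct sum of copies of $R_m^\cc$.
\item No eigenvalue of Frobenius on $H^{2r-1}(M^\bullet,\Ol(r-1))_\m/\lambda$ equals $1$.
\item Let $y^?\in H^{2r-2}(M^?,\Ol(r-1))_\m$ and $y=y^\circ|_{M^\dagger}-y^\bullet|_{M^\dagger}$. Then $\nabla_f(i^\circ_*y,-i^\bullet_*y)\equiv0\bmod\lambda^m$, where $i^?\colon M^\dagger\to M^?$ are the inclusions.
\end{enumerate}
\end{theorem}
Parts (1) and (2) are \cite[Remark 6.1.5, Theorem 6.3.5]{LTXZZ}. For (3), \cite[Lemma 5.9.3, Proposition 6.3.1]{LTXZZ} show that $\nabla^0$ sends these classes into the image of the level-raising Hecke operator. Its eigenvalue is a multiple of $P_\Pi(p)$ \cite[Proposition B.3.5]{LTXZZ}. Finitely many primes are excluded so that $\ker\phi_\Pi\cdot\Ol[\Sh^\circ]$, a finitely generated module, is generated by operators away from $p$.

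By (1), every cycle $Z$ of codimension $r$ on $X$ has an Abel--Jacobi class $\AJ(Z)\in H^1(F,\cH)$. Let $\partial_\p$ denote restriction to the inertia group $I_\p$.

\begin{lemma}\label{ram}
If $\lambda^j\partial_\p\AJ(Z(\ul v))=0$ in $H^1(I_\p,\cH/\n)$, then $\lambda^j\nabla_f\zeta(\ul v)\equiv0\bmod\lambda^m$.
\end{lemma}
\begin{proof}
A prime will denote localization at $(\m,\Fr-1)$. Mayer--Vietoris and purity give exact sequences
\[H^{i-2}(M^\circ\sqcup M^\bullet,\Ol(r-1))\to H^i_M(\bM,\Ol(r))\to H^{i-3}(M^\dagger,\Ol(r-2)).\]
For $i=2r$ the last term vanishes by (G2). For $i=2r+1$ both outer terms vanish after localization. This follows from (G4) and Theorem \ref{ALR}(2) for the first, and from (G2) and $\ell\nmid p^2-1$ for the last.

By Theorem \ref{ALR}(1), the $\m$-part of $H^{2r}$ of the generic fibre of $\bM$ is $H^1(I_\p,\cH)$. The localization sequence therefore gives an exact sequence
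\[H^{2r-2}(M^\circ\sqcup M^\bullet,\Ol(r-1))'\to H^{2r}(\bM,\Ol(r))'\to H^1(I_\p,\cH)'\to0.\]
The divisor $M^\circ+M^\bullet$ is principal. So the image of $(y^\circ,y^\bullet)$ restricts to $-(i^\circ_*y,-i^\bullet_*y)$ on $M^\circ\sqcup M^\bullet$. By Theorem \ref{ALR}(3), $\nabla_f\bmod\lambda^m$ factors through $H^1(I_\p,\cH)'/\n$. This quotient equals $H^1(I_\p,\cH/\n)'$, because $I_\p$ has $\ell$-cohomological dimension one.

The $\m$-part of $\zeta(\ul v)$ is Frobenius-invariant, so it lies in the middle term. Its image on the right is $\partial_\p\AJ(Z(\ul v))$.
\end{proof}

\subsection{First reciprocity law}
Call a lattice \emph{split} if it is the sum of its intersections with $V_1$ and $V_2$. Almost all $\Lambda_v$ are split.

\begin{theorem}\label{rec}
Let $f$ be an eigenform of level $K$ with $\cP(f,K)\neq0$. For all but finitely many $\p$ that are level-raising modulo $\lambda^m$, there are a basis $\ul v$ of $V_2\otimes\A^{\infty,p}$ and a $\Gamma_F$-map $\cH\to R_m^\cc$ with the following property. The image $\kappa\in H^1(F,R^\cc_m)$ of $\AJ(Z(\ul v))$ satisfies
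\[\exp_\lambda(\partial_\p\kappa)\ge m-\ord\cP(f,K).\]
\end{theorem}
\begin{proof}
We may assume that $\Lambda_v$ is split for all $v\mid p$. Give $K_H^\p$ volume one, and apply Section \ref{sLoc} to
\[\Phi^\circ(\Lambda)=\int_{H(F^+)\backslash H(\A^\infty)}f(h^\p,h_\p\Lambda)\,dh.\]
The quotient $\Phi^\circ(\Lambda)/\vol(H_\Lambda)$ is a sum of values of $f$, so it is integral. Self-dual lattices that contain a self-dual lattice of $V_2$ are split, and they form one $H_\p$-orbit. Hence $a_0=\cP(f,K)$. By Theorem \ref{local}, there is $e$ with $e_r\geq0$ and $\ord b_e\le\ord\cP(f,K)$.

Now $b_e$ is the sum of $c(k(L,\Lambda))f^\bullet(h,\Lambda)$ over the $H(F^+)$-orbits of triples $(h,L,\Lambda)$. Here $h\in H(\A^{\infty,\p})/K_H^\p$, the lattice $L$ has type $e$, and $L\subset\Lambda\in\Vt^\bullet$. Group the terms by the $H_2(F^+)$-orbit of $(h_2,L)$, where $h_2$ is taken modulo the projection of $K_H^\p$ to $H_2$. For some $(h_2,L)$, the partial sum
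\begin{equation}\label{partial}
\sum_{(g,\Lambda)\in H_1(F^+)\backslash\left(H_1(\A^{\infty,\p})h_2K^\p/K^\p\times\{\Lambda\supset L\}\right)}c(k(L,\Lambda))\,f^\bullet(g,\Lambda)
\end{equation}
has valuation at most $\ord\cP(f,K)$.

By weak approximation, choose an $F$-basis $\ul y$ of $V_2$ that spans $L$ at $\p$ and $h_{2,\q}(\Lambda_\q\cap V_{2,\q})$ at each $\q$. Put $\ul v=(h_2^p)^{-1}\ul y$. By Witt's theorem, the tuples in $\Omega(\ul v;g,\Lambda)$ lie in the orbit $G(F^+)\ul y$, and the stabilizer of $\ul y$ is $H_1(F^+)$. Moreover $\ul y\in\Omega(\ul v;g,\Lambda)$ exactly when $g\in H_1(\A^{\infty,\p})h_2K^\p$ and $L\subset\Lambda$.

Unfolding Proposition \ref{nabla} thus shows that \eqref{partial} equals $\nabla_f\zeta(\ul v)$. Lemma \ref{ram} gives the required bound in $H^1(I_\p,\cH/\n)$. It remains to project to a suitable summand $R^\cc_m$.
\end{proof}

\section{Proof of the main theorem}\label{sProof}
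Take a vector of $\pi$ with nonzero period. As in \cite[Theorem 7.3.2]{CZ}, let $\Sigma$ be any set such that this vector is fixed by a level $K$. Its complex conjugate defines a $\phi_\Pi$-equivariant linear form and also has nonzero period. The equivariance condition and the period are defined over $E$. So there is an eigenform $f$ with $\cP(f,K)\ne0$, which we fix.

\subsection{Admissible primes}
\begin{definition}\label{adm}
The prime $\lambda$ is \emph{admissible} for $\Pi$ and $\Sigma$ if:
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item $\ell\ge4r+2$, and $\ell$ is unramified in $F$;
\item no place of $\Sigma$ divides $\ell$;
\item $\bar\rho=\rho\bmod\lambda$ is absolutely irreducible;
\item there is $g_0\in\Gamma_{F^+_{\rm rflx}}\setminus\Gamma_F$ such that, with $\xi=\bar\epsilon(g_0)$, we have $\xi^2\ne1$, the eigenvalue $1$ of $\bar\rho(g_0^2)$ has multiplicity one, and $-1$ is not an eigenvalue of $\xi^{-1}\bar\rho(g_0^2)$;
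\item $\bar\rho|_{\Gamma_{F(\zeta_\ell)}}$ is absolutely irreducible, and $\bar\rho_{\Pi,\lambda,+}$ is rigid for $(\Sigma,\emptyset)$ in the sense of \cite[Definition 6.3.4]{LTXZZ};
\item $\phi_\Pi\bmod\lambda$ is cohomologically generic in the sense of \cite[Definition D.1.1]{LTXZZ}.
\end{enumerate}
\end{definition}
Conditions (L5) and (L6) enter only through Theorem \ref{ALR}.

\begin{remark}\label{normalization}
The last clause of (L4) is printed in \cite[(L4-2c)]{CZ} without the factor $\xi^{-1}$. Its only purpose, there and here, is to make $P_\Pi(-1)$ a unit, which is condition (P5) of \cite{CZ}. Arithmetic Frobenius acts on $R$ with eigenvalues $p\alpha_i^{\pm1}$, so both proofs need the factor. We treat its omission as a misprint, and claim nothing for the clause without it.
\end{remark}

Replace $g_0$ by its prime-to-$\ell$ part, which still satisfies (L4). Then $\rho(g_0^2)$ has finite order prime to $\ell$. So $R/(g_0^2-1)R$ is free of rank one. Let $\pr\colon R\to\Ol$ be the resulting projection.

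\subsection{Preliminaries on Galois cohomology}
Let $S$ be a finite set of places of $F$. We require it to contain all places whose residue characteristic is $2$, or $\ell$, or that of a place of $\Sigma$, or that of a place where $\Lambda_v$ is not split. Let $s$ be a cocycle representing a class of $H^1_f(F,R)$. It is unramified outside $S$. Write $\langle\,,\rangle_w$ for the local Tate pairing between $R_m$ and $R_m^\cc$.

\begin{lemma}\label{away}
Let $\kappa$ be as in Theorem \ref{rec}. Then $\kappa$ is unramified outside $S\cup\{\p\}$. For $w\in S$, the number $\exp_\lambda\langle s,\kappa\rangle_w$ is bounded in terms of $R$ and $w$ alone.
\end{lemma}
\begin{proof}
Suppose $w\notin S\cup\{\p\}$ or $w\mid\ell$. Then $X$ has good reduction over an unramified extension of $F_w$ \cite[\S4.1]{RSZ}. So Abel--Jacobi classes are unramified in the first case, and crystalline in the second \cite[Theorem 3.1]{Ne}.

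For $w\mid\ell$, both $s$ and $\kappa$ thus come from crystalline classes of lattices with Hodge--Tate weights in $[-r,r-1]$. By (L1), Fontaine--Laffaille theory applies. It shows that the different of $E_\lambda/\Q_\ell$ kills the pairing of two such classes \cite[Lemmas 2.2.6, 2.2.7]{LTXZZ}.

For the other $w\in S$, purity bounds the lengths of $H^0(F_w,R_m)$ and $H^0(F_w,R_m^\cc)$. By local duality and the Euler characteristic formula, their sum is the length of $H^1(F_w,R_m)$.
\end{proof}

Let $F_\infty$ be the extension of $\tilde F(\mu_{\ell^\infty})$ cut out by $\rho$. It is Galois over $F^+$, and unramified over $F$ outside $S$. For $\sigma\in\Gamma_{F_\infty}$ put
\[s_\pm(\sigma)=\pr s(\sigma)\pm\pr s(g_0\sigma g_0^{-1}).\]

\begin{lemma}\label{res}
If $s_+=s_-=0$, then $s=0$ in $H^1(F,R_\Q)$.
\end{lemma}
\begin{proof}
The span of $s(\Gamma_{F_\infty})$ is stable under $\Gamma_F$ and killed by $\pr$. By (L3) it is zero. So $s$ comes from $H^1(\mathrm{Gal}(F_\infty/F),R_\Q)$, which vanishes by a classical argument of Serre. Namely, let $\mathfrak g$ be the Lie algebra of $\mathrm{Gal}(F_\infty/F)$. It is reductive, since $R_\Q\oplus\Q_\ell(1)$ is a faithful semisimple module. By purity $R_\Q^{\mathfrak g}=0$. Hence $H^1(\mathfrak g,R_\Q)=0$ \cite[Theorem 10]{HS}, and the group cohomology injects into this space \cite[V.2.4.10]{La}.
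\end{proof}

\subsection{Euler system argument}
\begin{proposition}\label{plus}
Let $g\in\Gamma_{F^+_{\rm rflx}}\setminus\Gamma_F$ satisfy $\epsilon(g)=\epsilon(g_0)$ and $\rho(g^2)=\rho(g_0^2)$. Then $\pr s(g^2)=0$. In particular $s_+=0$.
\end{proposition}
\begin{proof}
Fix $m$. Take a finite Galois extension of $F^+$, containing $\tilde F$, over which $\rho$, $\epsilon$ and $s$ become trivial modulo $\lambda^m$. By Chebotarev, infinitely many degree one primes of $F^+_{\rm rflx}$ have Frobenius $g$ in it. Let $\p$ lie below one of them.

Modulo $\lambda^m$ we have $p\equiv\epsilon(g_0)$, and $P_\Pi$ is the characteristic polynomial of $p^{-1}\rho(g_0^2)$. The roots of $P_\Pi$ are stable under inversion. So (L4) shows that $\p$ is level-raising modulo $\lambda^m$. Choose $\p$ outside the exceptions of Theorem \ref{rec}, and let $\kappa$ be the resulting class.

The group $H^1_{\rm unr}(F_\p,R_m)=R_m/(g^2-1)$ is free of rank one over $\Ol/\lambda^m$, and $s$ maps to $\pr s(g^2)$ in it. It is dual to the singular quotient of $H^1(F_\p,R_m^\cc)$. Hence
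\[\exp_\lambda\langle s,\kappa\rangle_\p\ge m-\ord\cP(f,K)-\ord\pr s(g^2).\]
On the other hand $\sum_w\langle s,\kappa\rangle_w=0$. By Lemma \ref{away}, the left side of the inequality is bounded independently of $m$. So $\pr s(g^2)=0$.

For the last claim, use $s_+(\sigma)=\pr s((\sigma g_0)^2)-\pr s(g_0^2)$.
\end{proof}

\begin{remark}\label{sign}
Suppose that $\rho(\iota)=-1$ for some $\iota\in\Gamma_{\tilde F(\mu_{\ell^\infty})}$. This holds, for example, for odd symmetric powers of non-CM elliptic curves when $\ell$ is large. Then Proposition \ref{plus}, applied to $\sigma\iota g_0$ and $\iota g_0$, also gives $s_-=0$.

In \cite{CZ} the choice of $\p$ is quoted from \cite[\S2.6]{LTXZZ}, with one fixed Frobenius class. When $\rho\simeq\rho^\cc$, one class detects only one eigenspace of $\cc$ on the Selmer group. For instance, let $A/F^+$ be an elliptic curve with $a_\p\equiv p+1\not\equiv0\bmod\ell$. Then the points of $A(F)$ negated by $\cc$ vanish in $A(\F_{p^2})/\ell$. This is why \cite{BD} uses primes of both signs. The appendix proves $s_-=0$ with no further hypothesis.
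\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{plus} and \ref{minus} and Lemma \ref{res}, every class of $H^1_f(F,R)$ vanishes in $H^1(F,R_\Q)$. These classes span $H^1_f(F,\rho_{\Pi,\lambda}(r))$.
\end{proof}

\appendix
\section{Classes of the opposite sign}\label{sApp}
\begin{proposition}\label{minus}
We have $s_-=0$.
\end{proposition}
We twist $R$ to first order by an anticyclotomic character. This reverses the sign, and the proof of Proposition \ref{plus} can then be repeated. Step 2 is a tame norm relation of the kind proved in \cite{GS}.

\begin{proof}
Suppose $s_-(\sigma)\ne0$, and let $m$ be large. The integer $n$ below is fixed in Step 3, independently of $m$. ``Bounded'' and ``const'' refer to bounds independent of $m$.

\emph{Step 1: auxiliary primes.} We first find $\sigma_0\in\Gamma_{F(\mu_{\ell^\infty})}$ with $\det(1-\rho(\sigma_0))\neq0$. If there is none, then $\det d\rho$ vanishes on $\ker d\epsilon\subset\mathfrak g$. So some weight of a Cartan subalgebra of $\mathfrak g\otimes\CC_\ell$ equals $a\,d\epsilon$, for a constant $a$. By density of semisimple elements, $a\,d\epsilon(Y)$ is an eigenvalue of $d\rho(Y)$ for every $Y\in\mathfrak g\otimes\CC_\ell$. The Sen operator lies in this algebra \cite{Sen}, so $a\in\Z$. Taking for $Y$ the logarithm of a power of a Frobenius element contradicts purity of odd weight.

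Choose degree one places $w_1,\dots,w_n\notin S$ of $F$, with distinct residue characteristics $q_i\equiv1\bmod\ell^m$, such that $\rho(\Fr_{w_i})\equiv\rho(\sigma_0)\bmod\lambda^m$. Let $Q$ consist of the $w_i$ and their conjugates. For $w\in Q$ the groups $H^j(F_w,R_m)$ have bounded length.

\emph{Step 2: changing the level.} At the place of $F^+$ below $w=w_i$ we have $G=\GL(V^\circ_w)$. For a lattice $\Lambda\subset V_w^\circ$, let $\phi(\Lambda)=\sum(-1)^{\len(\Lambda/\Lambda')}$, summed over split lattices $\Lambda'$ with $w\Lambda\subset\Lambda'\subset\Lambda$. Call $\Lambda$ \emph{good} if $\Lambda\cap V_1$ and $\Lambda\cap V_2$ have the same image in $\Lambda/w\Lambda$. If $h\in H_1$ stabilizes a good lattice, then $(h-1)^2\equiv0$ and so $\det h\equiv1\bmod w$.

If $\Lambda$ is not good, then $\Lambda=\Lambda_1\oplus\Lambda_2$, where $\Lambda_1\subset V_1$ has rank one and the span of $\Lambda_2$ contains $V_2$. Scaling $\Lambda_1$ gives an action of $\F_{q_i}^\times$ on the lattices $\Lambda'$, which is free away from its fixed points. The fixed points come in pairs $\Lambda_1\oplus\Lambda_2'$ and $w\Lambda_1\oplus\Lambda_2'$, of opposite sign. So $\phi(\Lambda)\equiv0\bmod q_i-1$.

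At each $w_i$, apply to $f$ the alternating sum of the minuscule Hecke operators. Modulo $\lambda^m$, this multiplies $f$ by a unit times $\det(1-\rho(\sigma_0))^n$. The period of the result is
\[\sum_{g=(g_i)}\ \prod_i\phi(g_i\Lambda_{w_i})\cdot\cP\bigl(f(\,\cdot\,g),gKg^{-1}\bigr),\]
where $g_i$ runs over $H\backslash G/K$ at $w_i$. So there is $g$, with all $g_i\Lambda_{w_i}$ good, for which $\cP(f(\,\cdot\,g),gKg^{-1})$ has bounded valuation. Replace $(f,K)$ by this pair.

\emph{Step 3: lifting $s$.} Let $U_\emptyset$ be the maximal compact subgroup of $U(1)(\A^\infty)$. Let $U_Q\subset U_\emptyset$ consist of the elements congruent to $1$ modulo each $w_i$, and put $C_Q=U(1)(F^+)\backslash U(1)(\A^\infty)/U_Q$. By class field theory and Hilbert 90, the map $y\mapsto y/y^\cc$ identifies $C_Q$ with the Galois group of an extension $F_Q/F$. It is unramified outside $Q$, and $g_0$ acts on $C_Q$ by inversion.

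Put $h_0=\#C_\emptyset$. Raising to the power $h_0$ maps $C_Q$ to $(\prod_i\F_{q_i}^\times)/\mu(F)$, and $\ell\nmid\#\mu(F)$. So there are homomorphisms $\psi_i\colon C_Q\to\Z/\ell^m$ and inertia elements $\tau_j\in I_{w_j}$ with $\psi_i(\tau_j)=h_0\delta_{ij}$.

Let $B=\Ol/\lambda^m$ and $\varepsilon^2=0$. For $a\in B^n$ put $\psi=\sum a_i\psi_i$, and let $\tilde R$ be $R\otimes B[\varepsilon]$ with the action $\rho\cdot(1+\varepsilon\psi)$. Let $\Gamma$ be the Galois group of the maximal extension of $F$ unramified outside $S\cup Q$. We impose three successive linear conditions on $a$:
\begin{enumerate}[label=(\roman*)]
\item $\psi$ vanishes on $\Gamma_{F_w}$ for all $w\mid\ell$;
\item $\psi\cup s=0$ in $H^2(\Gamma,R_m)$, so that $s$ lifts to a cocycle $\tilde s=s+\varepsilon s'\colon\Gamma\to\tilde R$;
\item $s'$ vanishes in the cokernel of $H^1(\Gamma,R_m)\to\bigoplus_{w\mid\ell}H^1(F_w,R_m)$, so that we may take $s'$ locally trivial above $\ell$.
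\end{enumerate}

By Tate's Euler characteristic formula, $\len H^2(\Gamma,R_m)\le\len H^1(\Gamma,R_m)$. By Step 1, allowing ramification at $Q$ changes the latter length by a bounded amount. By d\'evissage, the targets of the three conditions therefore have total length at most $dm+\mathrm{const}$, where $d\geq1$ depends only on $\bar\rho$ and $S$.

Take $n=2d$. The solutions form a submodule of $B^{2d}$ of length at least $dm-\mathrm{const}$. So we can fix a solution with $\ord a_j\le m/2+\mathrm{const}$ for some $j$.

\emph{Step 4: choosing $\p$.} The element $\tau=\tau_j$ lies in $\Gamma_{F_\infty}$, and $s$ vanishes on $\tau$ and on $g_0\tau g_0^{-1}$. The commutator $\gamma=[\tau,\sigma]$ acts trivially on $\tilde R$. The cocycle relation gives
\[\tilde s(\gamma)=\varepsilon\psi(\tau)s(\sigma),\qquad\tilde s(g_0\gamma g_0^{-1})=-\varepsilon\psi(\tau)s(g_0\sigma g_0^{-1}).\]
Since $g_0$ has order prime to $\ell$, we have $\psi(g_0^2)=0$ and $\pr\tilde s(g_0^2)=0$. Hence
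\[\pr\tilde s((\gamma g_0)^2)=\varepsilon h_0a_js_-(\sigma).\]
As in Proposition \ref{plus}, choose $\p$ with Frobenius $\gamma g_0$, now in an extension that also trivializes $\psi$ and $\tilde s$. Let $Z(\ul v)$ and $\kappa$ be given by Theorem \ref{rec}.

\emph{Step 5: lifting $\kappa$.} The stabilizer of $\ul v$ is $H_1$. So by Step 2, the levels of the Shimura varieties \eqref{kudla} have determinant in $U_Q$. These varieties therefore map to the Shimura variety of $U(1)$ of level $U_Q$, which is $\operatorname{Spec}F_Q$. Thus $Z(\ul v)$ is the pushforward of a cycle on $X\times_FF_Q$.

The Abel--Jacobi class of that cycle lies in $H^1(F,\cH\otimes\Ol[C_Q])$. Specializing along $\psi$ gives a lift $\tilde\kappa$ of $\kappa$ to the dual $\mathrm{Hom}_{B[\varepsilon]}(\tilde R,B[\varepsilon](1))$.

Consider the relation $\sum_w\langle\tilde s,\tilde\kappa\rangle_w=0$ in $B[\varepsilon]$. The proof of Lemma \ref{away} applies to $X\times_FF_Q$, and gives the following.
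\begin{itemize}[leftmargin=*]
\item Outside $S\cup Q\cup\{\p\}$ both classes are unramified, so the term vanishes.
\item At $w\in S\cup Q$ prime to $\ell$, the group $H^1(F_w,\tilde R)$ has bounded length.
\item At $w\mid\ell$ the twist is trivial and $\tilde s=s$. Both components of $\tilde\kappa$ come from crystalline classes, so the term has bounded order.
\end{itemize}
But the term at $\p$ is a unit times $\varepsilon h_0a_js_-(\sigma)\,\partial_\p\kappa$, and its $\exp_\lambda$ is at least $m/2-\mathrm{const}$. This is a contradiction for large $m$.
\end{proof}

\end{document}
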